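# Exact thresholds and permanent bistability in interacting star networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse Stuart–Landau oscillators on star networks with frequency-weighted coupling, where explosive synchronization has been observed numerically. For one star with a narrow frequency distribution, we prove that incoherence and synchrony coexist for all time in an explicit coupling window, with bounds independent of the number of leaves. We locate the forward point exactly and show that the branch born there is subcritical. For fast hubs coupled directly, we obtain the synchronization threshold on any graph. For two such stars the hysteresis width is always positive, overshoots, and then saturates. Conjugate coupling has a hidden symmetry that removes this inter-star hysteresis, and above an explicit strength it also destabilizes incoherence.

## I. Introduction

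Networks of oscillators usually become coherent gradually as their coupling grows. When the hubs are also the fastest nodes, the onset can instead be abrupt and hysteretic [1]. The star is the basic model of this explosive synchronization. For phase oscillators it has been treated analytically on one star [2–4] and studied on stars joined through their hubs [5].

Less is known when amplitudes matter, although they are known to change the behaviour of a star [6]. Khatun, Varshney and Jafri [7] simulated Stuart–Landau (SL) stars with a hub time scale $\alpha$ and reported three effects:

- In one star, hysteresis is negligible at $\alpha=1$, then grows and saturates.
- With direct coupling $\varepsilon$ between two hubs, its width peaks near $\varepsilon=1$ and then saturates.
- Strong conjugate coupling removes it.

The closest analytical work concerns other SL models. The linear stability of incoherence in an infinite population was studied for global coupling in [8] and for coupling through a passive medium in [9]. Its dependence on the second moment of the phases is known from [10]. Recent rigorous results cover two unequal oscillators and populations with a common frequency [11,12]. Bistability of in-phase and anti-phase motion is classical for two oscillators [13]. To our knowledge, none of these works shows that a finite population with unequal frequencies remains incoherent forever while stable synchrony is available.

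Here we prove this for the model of [7], keeping the full amplitude dynamics, and derive an exact counterpart of each of the three effects. Section II treats one star, Sec. III treats direct and conjugate coupling, and Sec. IV summarizes the results and their limits.

## II. Stuart–Landau oscillators on a single star

The $N$ leaves and the hub obey

$$
\begin{aligned}
\dot z_j&=(q+i\omega_j-|z_j|^2)z_j+K|\omega_j|(z_h-z_j),\\
\dot z_h&=\alpha\Big[(q+i\omega_h-|z_h|^2)z_h+\frac{K\omega_h}{N}\sum_j(z_j-z_h)\Big].
\end{aligned}\tag{1}
$$

We assume $q>0$, $\alpha\ge1$ and $\omega_h>\omega>0$, where $\omega$ is the central leaf frequency. The *reference parameters* are those of [7]: $q=\omega=1$ and $\omega_h=2$. The order parameter is $R(t)=|N^{-1}\sum_j e^{i\arg z_j}|$, with no time average. All nodes start in $|z|\le2\sqrt q$. They remain there because the largest modulus decreases whenever it exceeds $\sqrt q$.

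Call the frequencies *$\delta$-narrow* if $|\omega_j-\omega|\le\delta$ for all but at most $\delta N$ leaves. A root-mean-square deviation below $\delta^{3/2}$ suffices. The exceptional leaves change $R$ and the hub input by $O(\delta)$. From now on, $j$ and the average $\langle\cdot\rangle$ run over the other leaves. Put

$$
a=q-K\omega,\quad c=K\omega_h-q,\quad k^2=K^2\omega\omega_h,\quad \nu=\omega_h-\omega/\alpha,\quad b=k^2-2ac .
$$

In the frame rotating at frequency $\omega$, with $u=K\omega z_h$,

$$
\dot z_j=(a-|z_j|^2)z_j+u+O(\delta),\qquad
\dot u/\alpha=-(c-i\nu+|z_h|^2)u+k^2\langle z\rangle+O(\delta).\tag{2}
$$

For identical leaves and $N\ge3$, a *uniform incoherent state* has $u=0$ and $z_j=\sqrt a\,e^{i\theta_j}$, with $\langle e^{i\theta}\rangle=\langle e^{2i\theta}\rangle=0$. Define

$$
S_0=k^2a/c-4a^2,\qquad S_1=S_0+2a^2=ab/c,\qquad B(S)=b+S/\alpha .
$$

**Theorem 1.** Suppose that $a,c,S_0>0$ and

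$$
\nu^2S_0>B(S_0)^2,\tag{3}
$$

$$
\nu^2S_1>B(S_1)\,[B(S_1)+ac].\tag{4}
$$

There are $C,\eta_0>0$, independent of $N$, such that the following holds for all $0<\eta\le\eta_0$ and all $\eta^3$-narrow frequencies.

(i) If $R$, $|z_h|$ and all $\big||z_j|-\sqrt a\big|$ are initially at most $\eta$, then $R(t)\le C\eta$ for all $t\ge0$.

(ii) If the hub and leaves start within $\eta$ of the locked state of Lemma 2, then $R(t)\ge1-C\eta$ for all $t\ge0$.

Conversely, if $a,c>0$ and either $S_0\le0$ or (3) is strictly reversed, uniform incoherence is linearly unstable.

Both conditions weaken as $\alpha$ grows, and the window lies inside $q/\omega_h<K<q/\omega$. It therefore grows with $\alpha$ and saturates.

### A. The incoherent state

Write $z_j=r_je^{i\theta_j}$ and set

$$
W=\sqrt a\,\langle e^{i\theta}\rangle,\quad X=\langle(r-\sqrt a)e^{i\theta}\rangle,\quad Q=\langle e^{2i\theta}\rangle,\quad x=(u,W,X)\in\mathbb R^6 .
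$$

All constants below are independent of $N$. Start as in (i). As long as $x=O(\eta)$, Eq. (2) gives $r_j=\sqrt a+O(\eta)$ and $\dot\theta_j=O(\eta)$. Hence $\dot Q=O(\eta)$ and $\dot x=L(Q)x+O(\eta^2)$, where $L(Q)$ is the real-linear system

$$
\dot u=\alpha[-(c-i\nu)u+k^2(W+X)],\quad
\dot W=\tfrac12(u-Q\bar u),\quad
\dot X=-2aX+\tfrac12(u+Q\bar u).\tag{5}
$$

With unequal frequencies $Q$ drifts, so we must control the whole disc $|Q|\le1$.

**Lemma 1.** Under the hypotheses of Theorem 1, all eigenvalues of $L(Q)$ have negative real part, except for one simple zero eigenvalue when $|Q|=1$.

*Proof.* Let

$$
p(\lambda)=(\lambda/\alpha+c-i\nu)\lambda(\lambda+2a)-k^2(\lambda+a),
$$

and let $p^*$ have the conjugate coefficients. Eliminating $W$ and $X$ shows that the characteristic polynomial is $\alpha^2\Delta$, with $\Delta=pp^*-k^4a^2|Q|^2$. Put $S=s^2$ and

$$
A=k^2a+(c+2a/\alpha)S=2aB+c(S-S_0).
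$$

Then $\Delta(is)=E_0(S)+2isE_1(S)$, where

$$
E_0=A^2-SB^2+\nu^2S(S-4a^2)-k^4a^2|Q|^2,\qquad E_1=AB-2a\nu^2S .
$$

Conditions (3) and (4) say that $E_1(S_0)<0$ and $E_1(S_1)<0$. Since $E_1(0)>0$, the quadratic $E_1$ has roots $0<S'<S_0<S_1<S''$. At either root,

$$
E_0=c(S-S_0)\Big(A+\frac{SB}{2a}\Big)-k^4a^2|Q|^2 .
$$

Because $A+SB/(2a)\ge k^2(S+2a^2)/(2a)$, this gives $E_0(S')<0<E_0(S'')$. Also $E_0(0)=k^4a^2(1-|Q|^2)$, and $E_0\to-\infty$ as $S\to\infty$. The roots of $E_0$ and $E_1$ therefore interlace. The Hermite–Biehler criterion now gives stability of $\Delta$ when $|Q|<1$, and of $\Delta/\lambda$ when $|Q|=1$. ∎

For the converse in Theorem 1, note that $p(is)=-(A-2a\nu s)-is(B-\nu s)$. This vanishes only if $s^2=S_0>0$ and $\nu s=B(S_0)$. At $\nu=0$, $p$ has a positive root because $p(0)<0$. That root cannot leave the right half-plane until $\nu$ reaches equality in (3).

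*Proof of Theorem 1(i).* The difficulty is the zero eigenvalue at $|Q|=1$, where the leaves form two opposite clusters. We show that growth of $x$ would require leaves to join the larger cluster, which the hub prevents. Majority-cluster arguments have been used for Kuramoto oscillators in [14].

*Step 1: a Lyapunov function.* Let $\mu=(1-|Q|)/2$. For small $\mu$, let $\Pi(Q)$ be the spectral projection of the eigenvalue near zero, and put $x_\perp=(1-\Pi)x$. This eigenvalue is at most $-\mu/C$, because $\det L\propto1-|Q|^2$. Define

$$
V=|\Pi x|^2+\int_0^\infty|e^{Lt}x_\perp|^2dt
$$

for small $\mu$, and $V=\int_0^\infty|e^{Lt}x|^2dt$ elsewhere. Join the two by a smooth cutoff in $|Q|$. Then $V$ is comparable to $|x|^2$, and while $x=O(\eta)$,

$$
\dot V\le-\mu V/C+O(\eta^3);\qquad \dot V\le-|x_\perp|^2+O(\eta^3)\ \text{ for small }\mu.\tag{6}
$$

Fix $C_0$ such that $V(0)<V_0:=C_0\eta^2$ for all data in (i). It suffices to show that $V$ never reaches $4V_0$. Suppose it first does so at $t_1$, and let $t_0$ be the last earlier time with $V=V_0$. We work on $[t_0,t_1]$.

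*Step 2: growth forces two clusters.* By (6), $(\log V)^{\cdot}\le-\mu/C+O(\eta)$. Thus $t_1-t_0\ge1/(C\eta)$, and $\int\mu\,dt=O(1)$ on every subinterval of length $\eta^{-1/2}$. Since $\mu$ changes at rate $O(\eta)$, we get $\mu=O(\eta^{1/2})$ throughout.

As $\dot V(t_0)\ge0$, Eq. (6) gives $x_\perp(t_0)=O(\eta^{3/2})$. Moreover $\dot x_\perp=(L-\Pi)x_\perp+O(\eta^2)$, where $L-\Pi$ is uniformly stable and varies at rate $O(\eta)$. Hence $x_\perp=O(\eta^{3/2})$ throughout.

Write $Q=|Q|e^{2i\psi}$ with $\psi$ continuous, and put

$$
\phi_j=\theta_j-\psi,\qquad ue^{-i\psi}=u_1+iu_2,\qquad w=\sqrt a\,\langle\cos\phi\rangle .
$$

Then $\langle\sin^2\phi\rangle=\mu$ and $\langle\sin2\phi\rangle=0$. The vector $x$ lies within $O(\eta^{3/2})$ of the kernel of $L(e^{2i\psi})$, which is the real span of $e^{i\psi}\big(1,\frac{c-i\nu}{k^2}-\frac1{2a},\frac1{2a}\big)$. So, up to errors $O(\eta^{3/2})$,

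$$
u_2=0,\qquad w=-\frac{b}{2ak^2}\,u_1,\qquad \sqrt V=\text{const}\cdot|w| .
$$

Replacing $\psi$ by $\psi+\pi$ if necessary, we have $w\ge\eta/C$ and $u_1\le-\eta/C$ throughout, and $w(t_1)=(2+o(1))w(t_0)$.

*Step 3: the larger cluster cannot gain leaves.* The phase equation is

$$
\dot\theta_j=(u_2\cos\phi_j-u_1\sin\phi_j)/r_j+O(\eta^3).\tag{7}
$$

It gives $\langle|\dot\theta|\rangle=O(\eta^{5/4})$, and hence $\dot\psi=O(\eta^{5/4})$. Whenever $\cos\phi_j=0$,

$$
(\cos\phi_j)^{\cdot}=u_1/r_j+O(\eta^{5/4})<0 .
$$

So $\Lambda=\sqrt a\,\langle\operatorname{sign}\cos\phi\rangle$ is nonincreasing. Also $|w-\Lambda|\le\sqrt a\,\mu$.

*Step 4: contradiction.* From (7), $\langle\sin2\phi\rangle=0$ and $\langle\sin\phi\rangle=O(\eta)$,

$$
\dot w=\mu u_1(1+O(\eta))+O(\eta^{9/4}).
$$

Thus $\dot w\ge0$ implies $\mu=O(\eta^{5/4})$. Let $t'<t''$ be the last times at which $w$ equals $1.2\,w(t_0)$ and $1.8\,w(t_0)$. At both times $\dot w\ge0$, so

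$$
\Lambda(t'')-\Lambda(t')=0.6\,w(t_0)+O(\eta^{5/4})>0 .
$$

This contradicts Step 3. ∎

### B. The coherent state

For later use we allow an extra hub damping $\kappa\ge0$, replacing $c$ by $c'=c+\kappa$ in (2). Take identical leaves and put $\rho=\omega_h/\omega$. A *locked state* has $z_j=\sqrt Ue^{ist}$, $u=Pz_j$ and $|z_h|^2=H$.

Substitution gives $P=U-a+is$ and $PY=k^2$, where $Y=y-iv$, $y=c'+H$ and $v=\nu-s/\alpha$. Equivalently, $P=g(y+iv)$ with

$$
g=\frac{k^2}{y^2+v^2},\quad v=\frac{\nu}{1+g/\alpha},\quad U=a+gy,\quad H=\rho gU,\quad y=c'+H .\tag{8}
$$

Relative perturbations $\xi$ of the coinciding leaves and $\xi_h$ of the hub obey

$$
\dot\xi=P(\xi_h-\xi)-2U\operatorname{Re}\xi,\qquad
\dot\xi_h/\alpha=Y(\xi-\xi_h)-2H\operatorname{Re}\xi_h-e\,\xi_h ,\tag{9}
$$

with $e=0$ for one star. The next lemma is an analogue, for unequal weights and time scales, of the leader-driven locking in [11].

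**Lemma 2.** Let $c\ge0$. Up to rotation there is at most one locked state, and it exists if $a+k^2c'/(c'^2+\omega_h^2)>0$. It depends analytically on $(K,\kappa,1/\alpha)$ and is exponentially stable modulo rotation.

*Proof.* Equation (8) gives $(1-\rho g^2)U=a+gc'$. Since $\rho a+c>0$, we have $U>0$ exactly for $g_0<g<\rho^{-1/2}$, where $g_0=0$ if $a\ge0$ and $g_0=-a/c'$ otherwise. On this interval $y$ and $gv^2$ have positive derivatives, so $g(y^2+v^2)$ increases to infinity. The stated inequality makes it start below $k^2$. This proves existence, uniqueness and analyticity.

Put $G=(\alpha+g)y$, $D=(\alpha-g)v$ and $J=\alpha H$. In the variables $\operatorname{Re}\xi$ and $\xi_h-\xi$, the characteristic polynomial of (9) is

$$
(\lambda+2U)\big[(\lambda+G+2J)(\lambda+G)+D^2\big]+2g(J-U)\big[y(\lambda+G)-vD\big].
$$

Write it as $\lambda^3+b_1\lambda^2+b_2\lambda+b_3$. Then

$$
\begin{aligned}
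b_1&=2(U+G+J),\\
b_2&\ge G^2+2JG+D^2+2gyJ,\\
b_3&=2U(G^2+2JG+D^2)+2g(J-U)(yG-vD)\\
&=4UJG+2\alpha U\big[(1+\rho g^2)yG+(1-\rho g^2)vD\big]>0 .
\end{aligned}
$$

It follows that

$$
b_1b_2-b_3>2JD^2+2g(J-U)vD=2gUvD(\alpha^2\rho-1)>0,
$$

so the Routh–Hurwitz conditions hold. Differences between leaves satisfy, by (2),

$$
\frac{d}{dt}|z_j-z_l|\le\Big[a-\tfrac12(|z_j|^2+|z_l|^2)\Big]|z_j-z_l|+O(\delta).\tag{10}
$$

They contract near the locked state because $U-a=gy>0$. ∎

*Proof of Theorem 1(ii).* Near the locked state, (10) keeps the diameter of the leaves $O(\eta)$. The pair $(\langle z\rangle,u)$ then obeys the one-leaf equations up to $O(\eta^2)$. By Lemma 2 it stays within $O(\eta)$ of the locked orbit. ∎

### C. Effect of the time scale

Define

$$
\gamma(s)=\frac{k^2a}{4a^2+s^2},\qquad
\Psi(s)=\frac s\alpha+\frac{k^2}{2}\Big(\frac1s+\frac{s}{4a^2+s^2}\Big).
$$

Then $p(is)/[is(is+2a)]=c-\gamma+i(\Psi-\nu)$. With $s_0=\sqrt{S_0}$ we have $\gamma(s_0)=c$, and (3) reads $\Psi(s_0)=b/s_0+s_0/\alpha<\nu$. For $s>0$,

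$$
\Psi\ge2\sqrt2\,\gamma,\qquad \Psi'\le\frac1\alpha-\frac{7k^2}{16s^2}.\tag{11}
$$

The first bound follows from $\Psi-s/\alpha=\gamma(2a/s+s/a)$, and the second from $(4a^2-3s^2)^2\ge0$.

**Theorem 2.** Take the reference parameters.

(a) For $\alpha=1$, uniform incoherence is unstable for every $K\in(\frac12,1)$.

(b) For every $\alpha\ge2$, Theorem 1(i) and (ii) hold for $0.53\le K<K_f(\alpha)$, and uniform incoherence is unstable for $K_f<K<1$. Here $K_f$ is the unique root in $(\frac23,1)$ of

$$
\alpha=\frac{s_0(1+s_0)}{2s_0-(6K^2-6K+2)},\qquad s_0^2=\frac{2(1-K)(5K^2-6K+2)}{2K-1}.
$$

It increases from $K_f(2)\approx0.70$ to $K_f(\infty)\approx0.80$.

(c) For infinitely many identical leaves, the branch of partially coherent rotating waves born at $K_f$ is subcritical: near onset it lies in $K<K_f$.

*Proof.* Here $c=2K-1$, $b=(1+3c^2)/2$ and $S_0=(1/c-3+7c-5c^2)/4$. On $\frac12<K<1$, $S_0$ is positive. It is decreasing because $c^{-2}+10c>7$.

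(a) We have $\nu=1$, whereas $b/s_0+s_0\ge2\sqrt b\ge\sqrt2$.

(b) On $[0.53,\frac23]$ we have $b+ac/2\le\frac{13}{18}$ and $\sqrt{S_0},\sqrt{S_1}\in[\frac23,2]$. For $s\in[\frac23,2]$ one has $\frac{13}{18s}+\frac s2<\frac32\le\nu$, which gives (3) and (4).

On $[\frac23,1)$ we have $S_0\le\frac49<\alpha b$. Hence $b/s_0+s_0/\alpha$ has positive derivative in $K$ and runs from below $\nu$ to infinity. This defines $K_f$. On this range $S_0(c+2a/\alpha)\le\frac49K\le\alpha k^2c$. That inequality is equivalent to $E_1(S_1)/S_1\le E_1(S_0)/S_0$, so (3) implies (4).

(c) In such a wave $u=u_0e^{ist}$, and the leaves are spread uniformly in time over the limit cycle of the forced leaf equation in the frame of $u$. This cycle is analytic in small $u_0$. Scale $a$ to 1 and write $z=\sum_n\zeta_ne^{i(\Omega+n\sigma)t}$, with $\Omega+\sigma=s$ and $\zeta_0=1+r$ real. Then $\langle z\rangle=\zeta_1e^{ist}$ and

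$$
(i\Omega+in\sigma-1)\zeta_n+\sum_{j+l-m=n}\zeta_j\zeta_l\bar\zeta_m=u_0\delta_{n1}.
$$

With $\lambda=i\sigma$, first order gives $\zeta_1+\bar\zeta_{-1}=u_0/(\lambda+2)$ and $\zeta_1-\bar\zeta_{-1}=u_0/\lambda$. Second order gives

$$
\Omega=\frac{2u_0^2}{\sigma(4+\sigma^2)},\qquad r=-\frac{(1+\sigma^2)u_0^2}{\sigma^2(4+\sigma^2)},
$$

$$
\zeta_2+\bar\zeta_{-2}=\frac{\lambda^{-2}-3(\lambda+2)^{-2}}{4(\lambda+1)}\,u_0^2,\qquad
\zeta_2-\bar\zeta_{-2}=-\frac{u_0^2}{2\lambda^2(\lambda+2)} .
$$

The third-order term of $\zeta_1$ is $[\bar N_--(\lambda+1)N_+]/[\lambda(\lambda+2)]$, where

$$
N_\pm=(i\Omega+4r+|\zeta_{\pm1}|^2+2|\zeta_{\mp1}|^2)\zeta_{\pm1}+2r\bar\zeta_{\mp1}+2\zeta_{\pm2}(\bar\zeta_{\pm1}+\zeta_{\mp1})+2\zeta_{\mp1}\bar\zeta_{\mp2}.
$$

Substituting $\sigma=s-\Omega$ gives $\zeta_1/u_0=\chi_0(s)+\chi_1(s)u_0^2+O(u_0^4)$, with

$$
\chi_1=-\frac{s(24-2s^2+7s^4+6s^6)+i(16+16s^2+45s^4+18s^6)}{2s^3(1+s^2)(4+s^2)^3}.
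$$

Its real and imaginary parts are negative for all $s>0$, and undoing the scaling preserves these signs. The hub equation becomes

$$
c+|z_h|^2-\gamma(s)+i[\Psi(s)-\nu]=k^2\chi_1u_0^2+O(u_0^4).
$$

Since $\gamma'<0$ and $d\Psi(s_0)/dK>0$, the implicit function theorem gives a unique local branch. On it $\gamma(s)>c$, so $s<s_0$, and $\Psi(s)<\nu$. By (11), $\Psi'(s_0)\le\frac12-\frac78<0$. Hence $\Psi(s_0)<\Psi(s)<\nu$, which means $K<K_f$. ∎

## III. Coupled star networks

### A. Direct diffusive coupling

Join $M$ equal stars along a connected undirected graph with adjacency matrix $A_{mn}$ and Laplacian eigenvalues $0=\ell_1<\ell_2\le\dots\le\ell_M$. This adds $\varepsilon\sum_nA_{mn}(z_{n,h}-z_{m,h})$ inside the bracket of hub $m$. We take identical leaves and $c\ge0$. By the proof of Theorem 1(ii), every stable state found below also traps nearby orbits for narrow frequencies, uniformly in $N$.

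The *in-phase* state is (8) with $\kappa=0$, and its global order parameter is $R=1$. In the usual mode decomposition [15], its perturbations obey (9) with $e=\varepsilon\ell_m$.

Two stars also have an *anti-phase* state, given by (8) with $\kappa=2\varepsilon$. Each star is coherent, but $R=0$, as in the intermediate regime reported in [7]. Its perturbations obey (9) with $e=0$ or $e=-2\varepsilon$.

Regard $\mathsf P=P+2U\operatorname{Re}$ and $\mathsf Y=Y+2H\operatorname{Re}$ as real $2\times2$ matrices. Then $\det\mathsf P=g(k^2+2Uy)>0$. The Schur complement $\mathsf Y-Y\mathsf P^{-1}P$ annihilates $i$. Since $PY=k^2$, its trace is

$$
T(K,\kappa)=2(y+H)-k^2\frac{\operatorname{tr}\mathsf P}{\det\mathsf P}=2H+\frac{2U(y^2-v^2)}{k^2+2Uy}.
$$

The determinant of (9) is therefore

$$
\alpha^2\det\mathsf P\cdot e\,(e+T).\tag{12}
$$

In all our cases $y+e>0$, so the hub block is stable. As $\alpha\to\infty$, two eigenvalues have real parts tending to $-\infty$. The other two tend to the eigenvalues of $-\mathsf P+P(\mathsf Y+e)^{-1}Y$. This matrix is stable exactly when $e(e+T)>0$ and

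$$
gy+U>\frac{k^2(y+e+H)}{n_e},\qquad n_e=(y+e+H)^2+v^2-H^2 .\tag{13}
$$

**Theorem 3.** Take the reference parameters and $K\ge\frac12$. In (a)–(c), evaluate (8) at $1/\alpha=0$, so that $v=2$, and let stability refer to all sufficiently large $\alpha$.

(a) On any graph, the in-phase state is stable if $\varepsilon\ell_2>-T(K,0)$, and unstable if the inequality is strictly reversed.

(b) For two stars, the anti-phase state is stable if $T(K,2\varepsilon)<2\varepsilon$ and (13) holds with $e=-2\varepsilon$. It is unstable if either inequality is strictly reversed.

(c) For two stars, let $\mathcal H(\varepsilon)$ be the measure of the set of $K\in[\frac12,2]$ where both states satisfy these stability conditions. Then $\mathcal H(\varepsilon)>0$ for every $\varepsilon>0$, and

$$
\lim_{\varepsilon\to0}\mathcal H=0,\qquad \mathcal H(1)\ge0.6,\qquad \lim_{\varepsilon\to\infty}\mathcal H=K_\infty-\tfrac12\approx0.312,
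$$

where $K_\infty$ is the real root of $8K^3-10K^2+9K-5$.

(d) For each large $\alpha$, $T(\cdot,0)$ has a zero $K^*\in(1,1.01)$. For small $\varepsilon>0$ and $K$ near $K^*$, two stars have an attracting invariant torus with thresholds $K_\downarrow<K_\uparrow$. Almost every orbit on it tends to $R=0$ if $K<K_\downarrow$ and to $R=1$ if $K>K_\uparrow$. Both states attract in between, and

$$
K_\uparrow-K_\downarrow=2\varepsilon\,\frac{2-\partial_\kappa T}{\partial_KT}\bigg|_{(K^*,0)}+O(\varepsilon^2).
$$

*Proof of (a) and (b).* Part (b) follows from Lemma 2 and the preceding computation. The in-phase state exists because

$$
a+\frac{k^2c}{c^2+4}=\frac{3c^2-3c+4}{2(c^2+4)}\ge\frac38 .\tag{14}
$$

It remains to prove (13) for $\kappa=0$ and $e>0$. We have $g<\frac12$, since $g=\frac12$ would give $y=2K$ and $g(y^2+4)>k^2$. Using $k^2=g(y^2+4)$ and $H=2gU$,

$$
\begin{aligned}
(gy+U)n_e-k^2(y+e+H)&=Un_e+ge(y^2+ye-4)+gH(y^2+2ye-4)\\
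&\ge U[(y+e)^2+2]-ge(4-y^2).
\end{aligned}
$$

This is positive if $y\ge2$. If $y<2$, then $y\ge c$ and (14) give $U\ge\frac38$, so the first term exceeds $\frac34(1+y)e$. Also $2K\le1+y$, so

$$
g(4-y^2)\le\frac{(1+y)^2(4-y^2)}{2(4+y^2)}\le\tfrac34(1+y).
$$

The last step is equivalent to $y^3+\frac52y^2-4y+2\ge0$, whose quadratic part has no real root.

*Proof of (c).* We use three facts.

- The difference $T-\kappa$ is a positive multiple of
$$\Theta(K,\kappa)=2gk^2+y(c+3H)-4-\kappa k^2/(2U).$$
- Since $gy\le K^2/2$, we have $k^2/(2U)\ge m(K):=2K^2/[1+(K-1)^2]$. For $0.8\le K\le2$ this gives $T(K,0)\ge-3.64/(1.23+0.6)>-2$.
- Condition (13) holds whenever $H\le0.34$ and $1\le y\le4.02$. Its right side is then at most $k^2/(2\sqrt{4-H^2})\le0.51K^2$. Its left side is at least $1-K+0.79K^2$, which is larger.

*The range $\varepsilon\le1$.* Let $1\le K\le1.01$ and $\kappa\le2$. Regard $H=2ga+2g^2y$ as a function of $(K,y)$. Then

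$$
H\le 8K^4y/(y^2+4)^2\le0.325K^4<0.34 .
$$

For $1\le y\le1.3$ we would have $H>0.31$, contradicting $y\ge1+H$. Hence $1.3<y<3.4$, and there

$$
\partial_yH=\frac{2g\,[g(4-3y^2)-2ay]}{y^2+4}<0 .
$$

So $y$ increases with $\kappa$ at a rate below 1, while $g$ and $H$ decrease. Therefore

$$
\Theta(K,\kappa)\le\Theta(K,0)+\kappa\,[c+0.975K^4-m(K)]\le\Theta(K,0)-0.005\,\kappa .\tag{15}
$$

At $\kappa=0$ we have $y<1.36$ and $\Theta=8K^4/(y^2+4)+3y^2-2cy-4$. Both partial derivatives of this expression are positive, and $dy/dK>0$ because $\partial_KH>-2$. Evaluating $y-c-H(K,y)$ shows that $y<1.321$ at $K=1$ and $y>1.34$ at $K=1.01$. These give $\Theta(1,0)<-0.01$ and $\Theta(1.01,0)>0.08$.

Thus $T(\cdot,0)$ has a zero $K^*$ with $\partial_KT>0$, and $\partial_\kappa T<1$ there by (15). At $K^*$ both states are stable for every $0<\varepsilon\le1$.

*The range $\varepsilon\ge1$.* Take $K=0.8$, where the in-phase state is stable by the second fact. For the anti-phase state, $y\ge2.6$, $g\le0.119$, $U\le0.52$ and $H\le0.124$. Hence $\Theta\le0.31+(0.71+\kappa)-4-1.23\kappa<0$. The right side of (13) is at most $0.177+0.59H$. Its left side, $0.2+2gy$, is larger because $H<gy$. All these conditions are open, so $\mathcal H>0$ for every $\varepsilon$.

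*The value $\varepsilon=1$.* Let $0.8\le K\le1.4$. The anti-phase state exists by Lemma 2 and has $y\ge2K+1$. Therefore

$$
g\le0.213,\qquad U\le\frac{2K^2-K+5}{4K^2+4K+5}\le0.51,\qquad H\le0.22 .
$$

So $y\le4.02$ and (13) holds. Also $\Theta\le0.94K^2+1.76K-4.41<0$. The in-phase state is stable by the second fact, and $\mathcal H(1)\ge0.6$.

*The limits.* If $T(K,0)\ne0$, one of the two states is unstable for small $\varepsilon$. The zeros of this analytic function are isolated, so $\mathcal H\to0$.

As $\varepsilon\to\infty$, the anti-phase state ceases to exist for $K>1$, since $U\le a+k^2/y$. For $K<1$ we have $gy,H\to0$, $U\to a$ and $\Theta/\kappa\to-b/(2a)<0$. Condition (13) tends to $a(c^2+4)>k^2c$, that is, $K<K_\infty$. Dominated convergence gives the limit.

*Proof of (d).* The simple zero $K^*$ and the inequality $\partial_\kappa T<1$ persist for large finite $\alpha$. At $\varepsilon=0$, the product of the two locked orbits is a normally attracting torus. It persists for small $\varepsilon$ with any prescribed finite smoothness [16].

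On it, the phase difference $\psi$ of the stars obeys an autonomous equation, which is odd by exchange symmetry. The coupling is linear in $e^{\pm i\psi}$, so the term of order $\varepsilon^n$ has harmonics of degree at most $n$. Hence

$$
\dot\psi=-\varepsilon\,\Gamma(\cos\psi)\sin\psi,\qquad \Gamma(x)=\Gamma_0+\varepsilon(\Gamma_1+\Gamma_2x)+O(\varepsilon^2),
$$

with the remainder small in $C^1$. By (12), the small eigenvalues at $\psi=0$ and $\psi=\pi$ give

$$
\Gamma(1)=C_+[T(K,0)+2\varepsilon],\qquad \Gamma(-1)=C_-[T(K,2\varepsilon)-2\varepsilon],
$$

where $C_\pm>0$ are smooth and agree at $\varepsilon=0$. At $K^*$ it follows that $\Gamma_2=C_+(2-\partial_\kappa T)>0$, so $\Gamma$ is increasing.

Define $K_\downarrow$ by $\Gamma(1)=0$ and $K_\uparrow$ by $\Gamma(-1)=0$. Then $\Gamma<0$ everywhere below $K_\downarrow$, and $\Gamma>0$ everywhere above $K_\uparrow$. Expanding the two defining equations gives the width. ∎

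Part (c) gives the overshoot and saturation seen in [7]. Part (a) shows that, for nearly identical leaves, the backward point does depend on $\varepsilon$, whereas [7] observed no dependence. A possible explanation is that $\varepsilon$ drops out on the invariant subspace where the two stars coincide.

### B. Conjugate coupling

The two hub brackets now contain $\varepsilon(\bar z_{2,h}-z_{1,h})$ and $\varepsilon(\bar z_{1,h}-z_{2,h})$. Conjugating the second star turns this into direct coupling between counter-rotating units, a setting related to [17].

**Theorem 4.** (a) For arbitrary parameters and frequencies, multiplying star 1 by $e^{i\phi}$ and star 2 by $e^{-i\phi}$ maps solutions to solutions. In particular, every in-phase solution has an anti-phase copy with $R=0$ and identical stability, and conversely.

(b) For identical leaves with $a>0$, uniform incoherence of the two stars is linearly unstable if

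$$
c+\varepsilon\ge\frac{k^2}{4a}+\frac{\nu}{2\sqrt2},\qquad 7\alpha k^2\ge16\omega^2 .
$$

At the reference parameters, this covers all of $\frac12\le K\le0.8$ when $\alpha\ge5$ and $\varepsilon\ge1.71$.

*Proof.* (a) Under this map $\bar z_{2,h}$ transforms like $z_{1,h}$, and $\bar z_{1,h}$ like $z_{2,h}$. The map is an isometry. Take $\phi=\pi/2$.

(b) Write (5) with $Q=0$ in the laboratory frame, for star 1 and the conjugate of star 2. The characteristic polynomial is real, has degree six, and is proportional to

$$
(\lambda^2+\omega^2)\,[(\lambda+2a)^2+\omega^2]\,F(\lambda).
$$

With $d_\pm=c+\varepsilon-\gamma(s\pm\omega)\ge\nu/(2\sqrt2)$,

$$
F(is)=\big[d_-+i(\Psi(s-\omega)-\nu)\big]\big[d_++i(\Psi(s+\omega)+\nu)\big]-\varepsilon^2 .
$$

For $s>\omega$, Eq. (11) gives $\operatorname{Im}F>\gamma(s-\omega)(2\sqrt2\,d_+-\nu)\ge0$. For $0<s<\omega$,

$$
\operatorname{Im}F=d_-[\Psi(\omega+s)+\nu]-d_+[\Psi(\omega-s)+\nu]<0,
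$$

because $d_-<d_+$, while integrating (11) gives $\Psi(\omega+s)\le\Psi(\omega-s)$. The derivative of $\operatorname{Im}F$ at $s=0$ is also strictly negative. As $s\to\omega$, $(\omega^2-s^2)\operatorname{Im}F\to-\omega k^2d_+<0$.

So $(\omega^2-s^2)F(is)$ lies in the open lower half-plane for all $s>0$. The only possible root on the imaginary axis is a simple one at zero. The remaining factor gains argument $\pi$, so the polynomial gains at most $2\pi$ on $0<s<\infty$. Without a root in the right half-plane it would gain at least $5\pi/2$. This proves instability.

At the reference parameters, $k^2/(4a)-c\le1$ and $k^2\ge\frac12$ on $[\frac12,0.8]$, and $\nu<2$. ∎

By (a), the mechanism of Theorem 3 is absent at every $\varepsilon$. The jump from $R=0$ to $R=1$ between two already coherent stars, reported in [7] for weak conjugate coupling, cannot be an exchange of stability between these two states in the equations as printed. By (b), uniform incoherence is unstable throughout the window of Theorem 2 at $\varepsilon=2$ and $3.5$ when $\alpha\ge5$. These are the couplings at which [7] found no hysteresis.

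## IV. Summary

We have proved that an SL star is permanently bistable in an explicit window, uniformly in its size. The window grows and saturates with the hub time scale, and at the reference parameters it ends at an exactly known subcritical bifurcation. Direct coupling of fast hubs creates a second bistability, between in-phase and anti-phase stars, whose width overshoots and saturates. At weak coupling it gives a complete hysteresis loop between $R=0$ and $R=1$. Conjugate coupling removes the second mechanism by symmetry and, when strong, destabilizes uniform incoherence.

The results have limits. The admissible frequency spread is independent of $N$ but small and not computed, and Theorem 3 requires large $\alpha$. We have not treated the self-oscillating hub, $K<q/\omega_h$, so we neither locate the backward point of one star nor follow a sweep starting at $K=0$. We also do not prove which state a single star reaches above $K_f$, or that the transition under conjugate coupling is continuous.
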